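\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\imp}{\supset}
\newcommand{\Dia}{\Diamond}
\newcommand{\K}{\mathsf{K}}
\newcommand{\CK}{\mathsf{CK}}
\newcommand{\IK}{\mathsf{IK}}
\newcommand{\kax}[1]{\mathsf{k}_{#1}}
\newcommand{\gax}{\mathsf{g}}
\newcommand{\den}{\mathsf{den}}
\newcommand{\Log}{\mathsf{Log}}
\newcommand{\Xax}{\mathsf{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Act}{\mathrm{Act}}
\newcommand{\lnk}[1]{\bowtie_{#1}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\val}[1]{\|#1\|}
\newcommand{\eps}{\varepsilon}
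\newcommand{\ra}{\mathbf{a}}
\newcommand{\rb}{\mathbf{b}}
\newcommand{\rc}{\mathbf{c}}
\newcommand{\rd}{\mathbf{d}}

\title{On the Undecidability of Intuitionistic Modal Logics\\ beyond the Cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the intuitionistic modal logic $\IK$ becomes undecidable when the density axiom is added. The same holds for every Scott--Lemmon axiom that is not Horn, apart from three explicit degenerate families. For density we find the exact boundary between constructive and intuitionistic modal logic: an extension of $\CK$ by density and some of $\kax3,\kax4,\kax5$ is undecidable if and only if both $\kax3$ and $\kax4$ are added.
\end{abstract}

\section{Introduction}

Over an intuitionistic base, $\Box$ and $\Dia$ are not dual, and the modal logic $\K$ has several counterparts. The best known ones add necessitation and some of the following axioms to intuitionistic propositional logic:
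\[
\begin{array}{ll@{\qquad}ll}
\kax1:&\Box(A\imp B)\imp(\Box A\imp\Box B) &\kax3:&\Dia(A\vee B)\imp\Dia A\vee\Dia B\\
\kax2:&\Box(A\imp B)\imp(\Dia A\imp\Dia B) &\kax4:&(\Dia A\imp\Box B)\imp\Box(A\imp B)\\
&&\kax5:&\Dia\bot\imp\bot
\end{array}
\]
The \emph{constructive} logic $\CK$ has $\kax1$ and $\kax2$. The \emph{intuitionistic} logic $\IK$ \cite{FS84,PS86,Sim94} has all five. The logics in between are studied in \cite{GSC24}.

Adding the axioms $\mathsf d,\mathsf t,\mathsf b,\mathsf 4,\mathsf 5$ to either base gives a ``modal cube''. Arisaka, Das and Stra\ss burger \cite{ADS15} gave nested sequent systems for the constructive cube and proved cut elimination for nine of its logics. They set out to compare the constructive and the intuitionistic case, and they ended by asking for a uniform treatment of a wider range of axioms. The standard wider range is the \emph{Scott--Lemmon} family \cite{LS77}. As with the axioms of the cube, we take each member together with its dual:
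\begin{equation}\label{eq:g}
\gax_{h,i,j,k}:\quad(\Dia^h\Box^iA\imp\Box^j\Dia^kA)\wedge(\Dia^j\Box^kA\imp\Box^h\Dia^iA).
\end{equation}
A familiar member outside the cube is \emph{density}, the case $n=2$ of
\[
\den_n=\gax_{0,n,1,0}:\quad(\Box^nA\imp\Box A)\wedge(\Dia A\imp\Dia^nA).
\]

Over $\IK$, Scott--Lemmon axioms have been studied since Plotkin and Stirling \cite{PS86}. They have been treated in labelled calculi \cite{Sim94,MMS21}, in indexed nested sequents \cite{MS17} and, when their frame condition is Horn, in ordinary nested sequents \cite{Lyo21}. Much less is known about their decidability. Simpson \cite{Sim94} proved it for $\IK$, for its extensions by $\mathsf d,\mathsf t,\mathsf b$, and for $\mathsf{IS5}$. The cases of $\mathsf{IK4}$ and $\mathsf{IS4}$ took another thirty years \cite{GKMS26,Pia26,FD26}. The closest negative result that we know is due to Lyon \cite{Lyo25}. It concerns the class of multimodal grammar logics, and it is inherited from the classical case through a negative translation.

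In this paper we show that, beyond the Horn axioms, undecidability is the rule. The logic $\IK+\gax_{h,i,j,k}$ is undecidable for all exponents outside four explicit families, one of which consists of the Horn axioms (Theorem~\ref{thm:main}). In particular $\IK+\den_2$ is undecidable, and so is the extension of $\IK$ by
\[
(\Box^nA\imp\Box^mA)\wedge(\Dia^mA\imp\Dia^nA)\qquad\text{for any } m\ge1,\ n\ge2,\ m\ne n .
\]
This cannot in general come from the classical case. The logics $\K+\den_n$ are decidable by filtration \cite{Gab72}, and $\K+\den_2$ is in \textsc{ExpTime} \cite{BG25}; see also \cite{OL24}. Nor does it come from the intuitionistic base alone: we prove that $\CK+\den_n$ is decidable, and remains so unless both $\kax3$ and $\kax4$ are added (Theorem~\ref{thm:density}).

The reason is as follows. The axioms $\kax3$ and $\kax4$ together allow an arbitrary positive intuitionistic formula to be carried along an edge in both directions. A non-Horn axiom supplies an unbounded chain of worlds at bounded modal depth. Along this chain we iterate a substitution, and the consequences of all iterates of a substitution are undecidable in intuitionistic logic.

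We use several known ideas. Simulating counter machines on ladders like that of Rieger and Nishimura \cite{Nis60} goes back to Shehtman and Chagrov; see \cite{She78,CZ97}. Replacing machines by affine maps is due to Conway \cite{Con72}. That iterated intuitionistic substitutions need not be ultimately periodic is shown in \cite{GS20}. The intuitionistic order serves as an additional dimension in \cite{KKZ05}, and two of our frames contain a ``spy point'' \cite{BS95}. The decidability proof uses a variant of Diego's theorem \cite{Die66}.

\section{Preliminaries on Scott--Lemmon Logics}

Formulas are built from variables and $\bot$ with $\wedge,\vee,\imp,\Box,\Dia$. We let $\wedge$ and $\vee$ bind more strongly than $\imp$, and write $A\equiv B$ for $(A\imp B)\wedge(B\imp A)$. For tuples, $\vec A\equiv\vec B$ is the conjunction of the componentwise equivalences. A formula is \emph{positive} if it is built from variables with $\wedge,\vee,\imp$ only. We write $L+\Xax$ for the closure of $L$ and the axiom schemes $\Xax$ under modus ponens and necessitation, and we put $L_0=\CK+\kax3+\kax4$.

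We use semantics only to show that formulas are not provable. A \emph{frame} $(W,R)$ is a directed graph. We say that $w$ \emph{sees} $v$ if $wRv$, and write $R^n(w)$ for the set of end points of walks of length $n$ from $w$. A \emph{model} consists of a frame, a poset $T$, and an upset $\val p_w\subseteq T$ for every variable $p$ and node $w$. The propositional connectives are evaluated at each node in the Heyting algebra of upsets of $T$, and
\[
\val{\Box A}_w=\bigcap_{wRv}\val A_v,\qquad\qquad\val{\Dia A}_w=\bigcup_{wRv}\val A_v .
\]
A formula is \emph{true at} $w$ if its value there is $T$. It is immediate that the theorems of $\IK$ are true at all nodes. So are the instances of $\gax=\gax_{h,i,j,k}$ if the frame satisfies
\begin{equation}\label{eq:G}
R^i(u)\cap R^k(v)\ne\emptyset\quad\text{for all }w\in W,\ u\in R^h(w),\ v\in R^j(w).
\end{equation}
Let $\Log(\gax)$ be the set of formulas true at all nodes of all models on such frames. Then $L_0+\gax\subseteq\IK+\gax\subseteq\Log(\gax)$. Exchanging $(h,i)$ with $(j,k)$ changes neither \eqref{eq:g} nor \eqref{eq:G}.

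\begin{definition}\label{def:exc}
The axiom $\gax_{h,i,j,k}$ is \emph{exceptional} if, possibly after this exchange, one of the following holds:
\begin{enumerate}
\item[(E1)] $i+k\le1$;
\item[(E2)] $h=j=0$;
\item[(E3)] $h=0$ and $i=j+k$;
\item[(E4)] $h=i=0$ and $j=1$.
\end{enumerate}
\end{definition}

In (E1), condition \eqref{eq:G} is a universal Horn sentence, possibly with equality; we call these the \emph{Horn} axioms. In (E2) the condition has no premise. In (E3) the axiom is equivalent to the constant formula $\Box^j\Dia^k\top$. In (E4) the condition says that each edge lies on a closed walk of length $k+1$. The axioms $\mathsf t,\mathsf b,\mathsf 4,\mathsf 5$ belong to (E1), and $\mathsf d$ to (E2). Of the $(N+1)^4$ tuples with entries at most $N$, only $O(N^2)$ are exceptional.

Our two results can now be stated.

\begin{theorem}[Undecidability]\label{thm:main}
Let $\gax$ be a Scott--Lemmon axiom that is not exceptional. Then every set $\Lambda$ of formulas with
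\[
\CK+\kax3+\kax4+\gax\ \subseteq\ \Lambda\ \subseteq\ \Log(\gax)
\]
is $\Sigma_1$-hard. In particular, $\IK+\gax$ is $\Sigma_1$-complete.
\end{theorem}

\begin{theorem}[Density]\label{thm:density}
Let $n\ge2$ and $\Xax\subseteq\{\kax3,\kax4,\kax5\}$. If $\Xax$ contains both $\kax3$ and $\kax4$, then $\CK+\Xax+\den_n$ is undecidable. Otherwise it is complete for its finite algebras, and decidable.
\end{theorem}

A finitely axiomatized logic that is complete for its finite algebras is decidable. Hence:

\begin{corollary}
If $\gax$ is not exceptional, then $\IK+\gax$ lacks the finite model property.
\end{corollary}

Theorem~\ref{thm:main} applies to every calculus that proves $\IK+\gax$ and is sound for the models above, even if it proves more than the Hilbert system. This includes Simpson's labelled calculus for \eqref{eq:G}.

Sections \ref{sec:iter}--\ref{sec:two} prove Theorem~\ref{thm:main}, and Section~\ref{sec:dec} proves Theorem~\ref{thm:density}.

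\section{Iterated Substitutions}\label{sec:iter}

This section involves no modalities. Let $\vec p$ be a tuple of variables and $\sigma(\vec p)$ a tuple of formulas over $\vec p$ of the same length. We put $\sigma^0=\vec p$ and $\sigma^{n+1}=\sigma(\sigma^n)$. We reduce from the halting problem for deterministic two-counter machines started with empty counters, which is $\Sigma_1$-complete \cite{Min67}.

\begin{theorem}\label{thm:iter}
From a two-counter machine $\cM$ one can compute variables $\vec p$, positive formulas $\alpha(\vec p)$ and $\zeta(\vec p)$, and a tuple $\sigma(\vec p)$ of positive formulas such that, with $\alpha_n=\alpha(\sigma^n)$:
\begin{enumerate}
\item[(i)] if $\cM$ halts, then $\alpha_0\wedge\dots\wedge\alpha_n\imp\zeta$ is intuitionistically provable for some $n$;
\item[(ii)] if $\cM$ does not halt, then there is an intuitionistic Kripke model $T$ in which every $\alpha_n$ holds everywhere and $\zeta$ fails somewhere.
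\end{enumerate}
\end{theorem}

\begin{proof}
Let the states be $1,\dots,N-1$, with initial state $1$. Code the configuration with state $z$ and counter values $u,v$ by $N2^u3^v+z$. We translate the instruction at $z$ into rules $sn+t\leadsto s'n+t'$, where $n$ ranges over $\mathbb N$. Let $\varrho\in\{2,3\}$ be the prime of the counter on which the instruction acts.
\begin{itemize}
\item ``Increment and go to $z'$'' gives $Nn+z\leadsto\varrho Nn+z'$.
\item ``If nonzero, decrement and go to $z'$, else go to $z''$'' gives $\varrho Nn+z\leadsto Nn+z'$, and also $\varrho Nn+eN+z\leadsto\varrho Nn+eN+z''$ for $0<e<\varrho$.
\item ``Halt'' gives $Nn+z\leadsto0$.
\end{itemize}
On codes these rules follow the machine exactly. So if $S$ is the set of numbers reachable from $N+1$, then $\cM$ halts if and only if $0\in S$.

Let $\vec p$ consist of $q,q'$ and the variables $x_s,y_s$ for $0\le s\le3N$. Put
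\[
F(x,y)=(x\imp y,\ x\vee y),\qquad\mu(x,y)=(x\imp y\vee q)\vee q',\qquad\mu_t=\mu(F^t(x_0,y_0)).
\]
Let $\sigma$ replace $(x_s,y_s)$ by $F^s(x_s,y_s)$ and fix $q,q'$. Let $\eta$ be the conjunction of all $(x_s,y_s)\equiv(x_0,y_0)$, and define
\[
\alpha=\bigwedge\bigl(\mu(F^t(x_s,y_s))\imp\mu(F^{t'}(x_{s'},y_{s'}))\bigr),\qquad\zeta=\eta\wedge\mu_{N+1}\imp\mu_0,
\]
where the conjunction ranges over the rules. Under the assumption $\eta$, the formula $\alpha_n$ is equivalent to $\bigwedge(\mu_{sn+t}\imp\mu_{s'n+t'})$. This proves (i).

For (ii), assume $0\notin S$. The poset $T$ has points $\rho_n$ for $n\in\mathbb N$, points $\rho'_n$ for $n\notin S$, and a least point $o$. Its order is generated by $\rho_n<\rho_m$ for $m\le n-2$, and $\rho'_n<\rho_n$. Call $n$ the index of $\rho_n$ and $\rho'_n$. Let $X_n$ be the set of points of index $n$ or at most $n-2$, and let $Y_n$ be the set of points of index less than $n$. These are upsets.

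The set $X_n\setminus Y_n$ consists of the points of index $n$. So the Heyting implication from $X_n$ to $Y_n$ is the set of points not below $\rho_n$, which is $X_{n+1}$. Also $X_n\cup Y_n=Y_{n+1}$. Thus $F(X_n,Y_n)=(X_{n+1},Y_{n+1})$.

Interpret every $(x_s,y_s)$ by $(X_0,Y_0)$, $q$ by the set of all $\rho_n$, and $q'$ by $T\setminus\{o\}$. Then $\eta$ holds everywhere. The only possible point of $X_t$ outside $Y_t$ and $q$ is $\rho'_t$. So $\mu_t$ has the value $T$ if $t\in S$, and $T\setminus\{o\}$ otherwise. Since $S$ is closed under the rules, every $\alpha_n$ holds everywhere. Since $N+1\in S$ and $0\notin S$, the formula $\zeta$ fails at $o$.
\end{proof}

From now on $\vec p,\sigma,\alpha,\alpha_n,\zeta$ and $T$ are as in this theorem.

\section{Links}\label{sec:links}

A \emph{route} $\pi$ is a finite word whose letters are the symbol $R$ and \emph{tests} $Q?$, where $Q$ is a formula. We define $[\pi]$ and $\dia\pi$ by composition from
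\[
[R]A=\Box A,\qquad\dia RA=\Dia A,\qquad[Q?]A=Q\imp A,\qquad\dia{Q?}A=Q\wedge A .
\]
The \emph{link} from $A$ to $B$ along $\pi$ is the formula
\[
A\lnk\pi B\ =\ (A\imp[\pi]B)\wedge(\dia\pi B\imp A).
\]
For tuples we take the conjunction of the componentwise links.

In our models the formula in a test will have, at each node, either the empty or the full value. It then makes sense to speak of the $\pi$-successors of a node $w$. The link $A\lnk\pi B$ is true at $w$ if and only if $\val A_w=\val B_v$ for every $\pi$-successor $v$ of $w$.

\begin{lemma}\label{lem:link}
For every route $\pi$ and positive formula $\theta$, the logic $L_0$ proves
\[
(\vec A\lnk\pi\vec B)\imp\bigl(\theta(\vec A)\lnk\pi\theta(\vec B)\bigr).
\]
\end{lemma}

\begin{proof}
The operators $[\pi],\dia\pi$ satisfy necessitation and $\kax1$--$\kax4$ in $L_0$. For $R$ these are the axioms and the rule, and for a test they follow by intuitionistic logic. They are preserved by composition. For $\kax4$, the formula $\dia\pi\dia{\pi'}A\imp[\pi][\pi']B$ implies $[\pi](\dia{\pi'}A\imp[\pi']B)$, which implies $[\pi][\pi'](A\imp B)$. The other cases are immediate.

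We now use induction on $\theta$. Assume $A\lnk\pi B$ and $A'\lnk\pi B'$. The link for the conjunctions follows from $\kax1,\kax2$, and the link for the disjunctions from $\kax1,\kax3$. For the implications, $A\imp A'$ yields $\dia\pi B\imp[\pi]B'$, hence $[\pi](B\imp B')$ by $\kax4$. Conversely, $\dia\pi(B\imp B')$ and $A$ yield $[\pi]B$, hence $\dia\pi B'$, hence $A'$.
\end{proof}

We shall reason from a hypothesis $\Phi$ that is available up to a fixed modal depth. Fix a logic $L\supseteq L_0$. Let $\Phi$ be a formula depending on $\cM$, and put $\Phi^{(m)}=\bigwedge_{t\le m}\Box^t\Phi$. For a family of formulas $A$ depending on $\cM$ and $n$, we write
\[
\vdash_\Phi A
\]
if there is one number $m$, independent of $\cM$ and $n$, such that $L$ proves all the formulas $\Phi^{(m)}\imp A$. This holds for $\Phi$ itself and for any family of theorems of $L$. It is preserved by modus ponens. It is also preserved by necessitation, since $\Phi^{(m+1)}$ implies $\Box\Phi^{(m)}$. So any modal derivation with a fixed number of steps can be carried out under $\vdash_\Phi$.

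Our hypothesis $\Phi$ will always contain the conjunct $\vec p\lnk R\vec p$. Induction on a fixed route $\pi$ then gives $\vdash_\Phi\vec p\lnk\pi\vec p$. By Lemma~\ref{lem:link}, for positive $\theta$ we obtain
\begin{equation}\label{eq:transfer}
\vdash_\Phi(\vec A\lnk\pi\vec B)\imp\bigl(\theta(\vec p,\vec A)\lnk\pi\theta(\vec p,\vec B)\bigr)
\qquad\text{and}\qquad
\vdash_\Phi\theta(\vec p)\lnk\pi\theta(\vec p).
\end{equation}
The depth needed does not depend on $\theta$. We refer to the first statement as \emph{transfer} and to the second as \emph{rigidity}. In particular, $\zeta$ and all $\alpha_n$ are rigid.

\begin{lemma}\label{lem:criterion}
Let $L_0\subseteq L\subseteq\Log(\gax)$. Suppose that formulas $\Phi,\Psi$ can be computed from $\cM$, and that there are formulas $E_n$ with the following properties.
\begin{enumerate}
\item[(i)] $\vdash_\Phi\Psi\imp E_0$, \ $\vdash_\Phi E_n\imp\alpha_n$, \ and \ $\vdash_\Phi\Psi\wedge E_n\wedge(E_{n+1}\imp\zeta)\imp\zeta$.
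\item[(ii)] If $\cM$ does not halt, there is a model on a frame satisfying \eqref{eq:G} in which $\Phi$ is true at all nodes and $\Psi\imp\zeta$ is not true at some node.
\end{enumerate}
Then every set between $L$ and $\Log(\gax)$ is $\Sigma_1$-hard.
\end{lemma}

\begin{proof}
Fix a depth $m$ that suffices for (i), and map $\cM$ to $\Phi^{(m)}\wedge\Psi\imp\zeta$. If $\cM$ does not halt, this formula is outside $\Log(\gax)$ by (ii).

Suppose that $\cM$ halts, and write $\mathsf NB$ for $(B\imp\zeta)\imp\zeta$. We reason from $\Phi^{(m)}\wedge\Psi$ using only propositional logic, so that the depth does not grow. We have $E_0$ and all $E_n\imp\mathsf NE_{n+1}$. By induction we get $\mathsf NE_n$, and hence $\mathsf N\alpha_n$, for each $n$. Since $\mathsf N$ commutes with conjunction, Theorem~\ref{thm:iter}(i) gives $\mathsf N\zeta$, and so $\zeta$. Thus the formula belongs to $L$.
\end{proof}

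\section{One-Sided Axioms}\label{sec:one}

In this section we prove the following case of Theorem~\ref{thm:main}, which includes density.

\begin{theorem}\label{thm:one}
Theorem~\ref{thm:main} holds for $\gax_{0,i,j,k}$ when $i,j\ge1$, $i+k\ge2$ and $i\ne j+k$.
\end{theorem}

The idea is easiest to see for $\den_2$. If the root sees a node $c_n$, then it sees a node $c_{n+1}$ that sees $c_n$. One hypothesis about the successors of the root can therefore require that $c_{n+1}$ store the result of applying $\sigma$ to the tuple stored at $c_n$. For the countermodels we need frames in which this requirement causes no conflict. Condition \eqref{eq:G} now reads
\begin{equation}\label{eq:G0}
R^i(w)\cap R^k(v)\ne\emptyset\quad\text{for all }w\in W,\ v\in R^j(w).
\end{equation}

\begin{lemma}\label{lem:frames-one}
For $i,j,k$ as in Theorem~\ref{thm:one}, there is a frame satisfying \eqref{eq:G0} with a node $r$, pairwise distinct nodes $c_0,c_1,\dots$, called \emph{cells}, and pairwise distinct nodes $x_0,x_1,\dots$, such that:
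\begin{enumerate}
\item[(a)] $c_0\in R^j(r)$, and $R^k(c_n)\cap R^i(r)=\{x_n\}$ for all $n$;
\item[(b)] if $j\le i$, then $R^j(r)$ is the set of cells, and $x_n\in R^{i-j}(c_m)$ only if $m=n+1$;
\item[(c)] if $j>i$, then there is a set $P$ of nodes such that, for all $n$, the set of end points of walks of length $j-i$ from $x_n$ that stay in $P$ after their first node is $\{c_{n+1}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
To \emph{join} two nodes by a path of length $t\ge1$ means to add such a path, with $t-1$ new inner nodes. A \emph{stem} $s_0,\dots,s_t$ is a path with $s_0=r$. When $j\le i$ we put $\ell=i-j$, so that $\ell\ne k$.

\medskip\noindent\emph{Case 1: $k=0$ and $j>i$.} Then $i\ge2$. Join each $c_n$ to $c_{n+1}$ by a path of length $j-i$. Let $P$ be the set of nodes so far, and put $x_n=c_n$. Add a node $r$ with edges to and from every node, including itself. Then $R^t$ is the universal relation for all $t\ge2$, and all claims follow.

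\medskip\noindent\emph{Case 2: $k=0$ and $j<i$.} Take a stem $s_0,\dots,s_{j-1}$ whose last node sees all cells, and put $x_n=c_n$. Join each $c_{n+1}$ to $c_n$, and $c_0$ to a new node $\omega$, by paths of length $\ell$. Let the penultimate node of each of these paths see $\omega$. Let $\omega$ see every node except $r$, including itself.

Every $w\ne r$ reaches $\omega$ in at most $(j-1)+\ell=i-1$ steps. So $R^i(w)$ contains all nodes except $r$. As $r$ has no predecessor, \eqref{eq:G0} holds at $w$. Next, $R^j(r)$ is the set of cells, and $c_n\in R^i(r)$ by way of $c_{n+1}$. This gives \eqref{eq:G0} at $r$, and (a). A walk of length $\ell$ from $c_m$ ends in $c_{m-1}$ or in $\omega$, which gives (b).

\medskip\noindent\emph{Case 3: $k\ge1$ and $j\le i$.} Take the same stem. If $\ell\ge1$, join $c_n$ to a new node $x_n$ by a path of length $k$, and $c_{n+1}$ to $x_n$ by a path of length $\ell$. If $\ell=0$, put $x_n=c_{n+1}$ and add only the first of these paths. Call the distance from $r$ the \emph{height} of a node, and let $d=\min(i,j+k)$. Add a reflexive node $\omega$ that is seen by all nodes of height at least $d$. It has height $d+1$.

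A node of height $t<d$ has a successor of height $t+1$. So a node of height $t$ reaches $\omega$ within $\max(1,d+1-t)$ steps. Let $w\ne r$ and $v\in R^j(w)$. Then $w$ reaches $\omega$ within $d\le i$ steps. If $\ell=0$, then $v$ sees $\omega$, because $v$ is not on the stem. If $\ell\ge1$, each node of height at most $j$ is reached from $r$ by only one walk. So $v$ has height greater than $j$, and it reaches $\omega$ within $\max(1,d-j)\le k$ steps. In both cases $\omega\in R^i(w)\cap R^k(v)$.

The set $R^j(r)$ consists of the cells, and $x_n\in R^k(c_n)\cap R^i(r)$. This gives \eqref{eq:G0} at $r$. If $\ell=0$, then (a) and (b) are clear. If $\ell\ge1$, a node in $R^k(c_n)\cap R^i(r)$ is reached from $r$ by walks of the two different lengths $j+k$ and $i$. It is not $\omega$, whose height is too large, so it is some $x_m$. The only walks from cells to $x_m$ are its two paths, and $\ell\ne k$. This gives (a) and (b).

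\medskip\noindent\emph{Case 4: $k\ge1$ and $j>i$.} Take a path $z_1,\dots,z_k$ and a stem $s_0,\dots,s_{i-1}$ whose last node sees $z_k$ and $x_{-1},x_0,x_1,\dots$. For $n\ge0$, join $x_{n-1}$ to $c_n$ by a path of length $j-i$, and $c_n$ to $x_n$ by a path of length $k$. Let $P$ consist of the cells and the inner nodes of the paths of the first kind. Add a node $\omega$. Let every node off the stem see $\omega$, and let every node off the stem that is not a cell see $z_1$. Both clauses apply to $\omega$ as well.

If $v\in R^j(w)$, then $v$ is off the stem, so $\omega\in R^k(v)$. If $w\ne r$, then $\omega\in R^i(w)$, and \eqref{eq:G0} holds at $w$. The set $R^i(r)$ consists of $z_k$ and the $x_n$. Now $x_n\in R^k(c_n)$, and $z_k\in R^k(v)$ for every $v$ off the stem that is not a cell. So \eqref{eq:G0} holds at $r$.

For (a), note that walks from cells avoid the stem. If such a walk has length $k$ and ends in $x_m$, it is the path from $c_m$. If it ended in $z_k$, its second node would be $z_1$, which no cell sees. Also $c_0\in R^j(r)$ by way of $x_{-1}$. Claim (c) is clear.
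\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
We apply Lemma~\ref{lem:criterion} to $L=L_0+\gax$. Take new tuples of variables $\vec a,\vec b$ of the same length as $\vec p$, and new variables $C,D,J,P$. Write $\Rep_n(\vec A)$ for $\vec A\equiv\sigma^n$, and put
\[
E_n=\Dia^j(C\wedge\Rep_n(\vec a)).
\]
Let $\Phi$ be the conjunction of $\vec p\lnk R\vec p$, of $C\imp\alpha(\vec a)$, and of
\begin{align}
&C\imp\Box^k(D\imp J)\wedge(\vec a\lnk{R^kD?}\vec b),\label{eq:send}\\
&C\imp(\vec a\lnk{R^{i-j}J?}\sigma(\vec b))&&\text{if }j\le i,\label{eq:up}\\
&J\imp\dia\pi C\wedge(\sigma(\vec b)\lnk\pi\vec a),\quad\text{where }\pi=(R\,P?)^{j-i},&&\text{if }j>i.\label{eq:down}
\end{align}
Let $\Psi$ be $E_0\wedge\Box^iD$, with the further conjunct $\Box^jC$ if $j\le i$.

We check (i), reasoning under $\vdash_\Phi$. The formula $E_n$ implies $\Dia^j\alpha_n$, and hence $\alpha_n$ by rigidity. Now assume $\Psi$ and $E_n$. By \eqref{eq:send} and transfer, we have $\Dia^j\Box^kB$ for $B=D\imp J\wedge\Rep_n(\vec b)$. The second conjunct of $\gax$ gives $\Dia^iB$. With $\Box^iD$ we obtain
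\[
\Dia^i\bigl(J\wedge\Rep_{n+1}(\sigma(\vec b))\bigr).
\]
If $j\le i$, then \eqref{eq:up} and transfer show that $C\wedge\Dia^{i-j}(J\wedge\Rep_{n+1}(\sigma(\vec b)))$ implies $\Rep_{n+1}(\vec a)$. With $\Box^jC$ this gives $E_{n+1}$. If $j>i$, then \eqref{eq:down} and transfer show that $J\wedge\Rep_{n+1}(\sigma(\vec b))$ implies $\dia\pi C\wedge[\pi]\Rep_{n+1}(\vec a)$, and hence $\Dia^{j-i}(C\wedge\Rep_{n+1}(\vec a))$. Again we obtain $E_{n+1}$.

For (ii), take the frame of Lemma~\ref{lem:frames-one} and the poset $T$. Give $\vec p$ its value in the Kripke model $T$ at every node. Let $C$ be true on the cells, $D$ on $R^i(r)$, $J$ on $\{x_0,x_1,\dots\}$, and $P$ on the set $P$. Give $\vec a$ at $c_n$, and $\vec b$ at $x_n$, the value of $\sigma^n$. All other values are empty.

Then $C\imp\alpha(\vec a)$ is true at all nodes, because each $\alpha_n$ holds throughout $T$. The formulas \eqref{eq:send}, \eqref{eq:up} and \eqref{eq:down} are true at all nodes by (a), (b) and (c), respectively. Finally, $\Psi$ is true at $r$ and $\zeta$ is not.
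\end{proof}

\begin{remark}\label{rem:half}
Either conjunct of $\gax$ is enough here. We have used only the second. Suppose instead that $L$ has only $\Box^iA\imp\Box^j\Dia^kA$, and assume $\Dia^j\Box^kB$ and $\Dia^iB\imp\zeta$. Rigidity and $\kax4$ give $\Box^i(B\imp\zeta)$, and the axiom gives $\Box^j\Dia^k(B\imp\zeta)$. Hence $\Dia^{j+k}\zeta$, and so $\zeta$. This suffices for condition (i). In particular, $\IK+(\Box\Box A\imp\Box A)$ and $\IK+(\Dia A\imp\Dia\Dia A)$ are both undecidable.
\end{remark}

\section{Two-Sided Axioms}\label{sec:two}

When $h,j\ge1$, the axiom connects \emph{every} node in $R^h(r)$ with \emph{every} node in $R^j(r)$, and it need not create a chain. We cannot link all these pairs at once. Instead we let the chain grow along the intuitionistic order. A hypothesis of the form $[\pi]\Dia^e(\dots)\imp\zeta$ lets a proof of $\zeta$ introduce a new cell, choose one of its connections to an old cell, and assume a link along that connection only. We alternate between two sorts of cells, so that the two ends of a connection can be told apart.

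In this section, let $i\le k$ and $i+k\ge2$. Put $e=1$ if $i<k$, and $e=k$ if $i=k$.

\begin{lemma}\label{lem:frames-two}
There is a frame with a node $r$ and two disjoint infinite sets $\mathcal C_0,\mathcal C_1$ of \emph{cells} such that:
\begin{enumerate}
\item[(a)] $r$ sees every cell, and each cell sees itself and no other cell;
\item[(b)] $R^i(u)\cap R^k(v)\ne\emptyset$ for all nodes $u,v$, and $R^k$ is universal if $i<k$;
\item[(c)] for each $\eps\in\{0,1\}$ and each node $x$, there is at most one pair $(v,u)\in\mathcal C_\eps\times\mathcal C_{1-\eps}$ with $x\in R^e(v)$ and $R^{k-e}(x)\cap R^i(u)\ne\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $r$, the cells, and the edges listed in (a). We extend this graph in countably many rounds.

Suppose $i<k$, so that $k\ge2$. In each round, join every existing node to every existing node by a new path of length $k$. This gives (a) and (b). Each initial node is its own \emph{owner}, and the inner nodes of an added path have the same owner as its origin. Call the last edges of the added paths \emph{final}.

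A walk from a cell $v$ without final edges ends in a node owned by $v$. Each inner node has only one incoming edge that is not final, namely the one on its own path. So a walk from a cell that uses a final edge contains the whole added path of the first such edge. Its length is therefore at least $k$, and it equals that path if its length is $k$.

Let $(v,u)$ be a pair as in (c), and let $z\in R^{k-1}(x)\cap R^i(u)$. Since $1<k$ and $i<k$, the owner of $x$ is $v$ and the owner of $z$ is $u$. As $u\ne v$, the walk $v,x,\dots,z$ of length $k$ uses a final edge. So it is the added path of which $x$ is an inner node. Thus $x$ determines $v$ and $z$, and hence $u$.

Suppose $i=k$. In each round, add a new \emph{meeting node} for every pair of existing nodes, and join both nodes to it by new paths of length $k$. Again (a) and (b) hold. Let $u\ne v$ be cells, and take walks of length $k$ from them to $x$. These walks avoid $r$. At the first position where they coincide, they enter a node from two different predecessors other than $r$. Only a meeting node allows this. Inner nodes have a single predecessor and are not cells, so each walk contains one of the two paths to this meeting node. Hence the meeting node is $x$, and $u,v$ are the origins of its two paths. So $x$ determines $\{u,v\}$, and the sorts determine which is which.
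\end{proof}

\begin{lemma}\label{lem:two}
Let $h,j\ge1$, and let $L\supseteq L_0$ contain the scheme $\Dia^h\Box^iA\imp\Box^j\Dia^kA$. Then there are $\Phi,\Psi,E_n$ that satisfy condition (i) of Lemma~\ref{lem:criterion} and such that, if $\cM$ does not halt, there is a model on the frame of Lemma~\ref{lem:frames-two} in which $\Phi$ is true at all nodes and $\Psi\imp\zeta$ is not true at $r$. The formulas $\Phi,\Psi$ are computable from $\cM$.
\end{lemma}

\begin{proof}
A \emph{record} $\ra=(a_0,\vec a)$ consists of a variable $a_0$, its flag, and a tuple of variables of the same length as $\vec p$. Put
\[
\Act_n(\ra)=a_0\wedge(\vec a\equiv\sigma^n),\qquad\qquad\ra^+=(a_0,\sigma(\vec a)).
\]
Take a new record $\ra$ and new variables $C_0,C_1$. For each $\eps\in\{0,1\}$ take further records $\rb,\rc,\rd$ and variables $X,Y,Z$. We suppress their index $\eps$, and write $C=C_\eps$, $C'=C_{1-\eps}$ and $Q=\Dia^{k-e}Z$.

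Let $\Phi$ be the conjunction of $\vec p\lnk R\vec p$, of $a_0\imp\alpha(\vec a)$, and, for both values of $\eps$, of
\begin{align}
C&\imp\Dia C\wedge(\ra\lnk{R\,C?}\ra),\label{eq:h1}\\
C&\imp\Box^eX\wedge\Box^kY\wedge(\ra\lnk{R^eQ?}\rb),\label{eq:h2}\\
C'&\imp\Box^iZ\wedge(\ra\lnk{R^iY?}\rd),\label{eq:h3}\\
X&\imp(\rc\lnk{R^{k-e}Z?}\rd).\label{eq:h4}
\end{align}
Informally, $\rb$ and $\rc$ are copies, at the node $x$ of Lemma~\ref{lem:frames-two}(c), of the records of $v$ and $u$. The second copy is made by way of $\rd$. Put $E_n=\Dia(C_{n\bmod2}\wedge\Act_n(\ra))$. Let $\Psi$ be the conjunction of $E_0$ and, for both values of $\eps$, of
\begin{equation}\label{eq:act}
[\pi]\Dia^e\bigl(c_0\wedge((\rb\equiv\rc^+)\imp\zeta)\bigr)\ \imp\ \zeta,\qquad\text{where }\pi=(R\,C?)^j .
\end{equation}

\medskip\noindent\emph{The derivation.} We reason under $\vdash_\Phi$. The formula $E_n$ implies $\Dia\alpha_n$, and hence $\alpha_n$. Now assume $\Psi$, $E_n$ and $E_{n+1}\imp\zeta$. Let $\eps=(n+1)\bmod2$, and put
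\[
\theta(\ra)=\Act_{n+1}(\ra)\imp\zeta,\qquad\qquad B=Z\wedge(Y\imp\Act_n(\rd)).
\]
Note that $\theta$ is positive, so transfer applies to it.

By \eqref{eq:h1} for $C'$ and transfer, $C'\wedge\Act_n(\ra)$ implies $\Dia(C'\wedge\Act_n(\ra))$. So $E_n$ gives $\Dia^h(C'\wedge\Act_n(\ra))$. By \eqref{eq:h3} we get $\Dia^h\Box^iB$, and the axiom gives $\Box^j\Dia^kB$.

From $E_{n+1}\imp\zeta$, the rigidity of $\zeta$ and $\kax4$, we get $\Box(C\imp\theta(\ra))$. By \eqref{eq:h1} and transfer, $C\wedge\theta(\ra)$ implies $\Box(C\imp\theta(\ra))$. Combining these facts with $\Box^j\Dia^kB$, we obtain
\[
[\pi]\bigl(C\wedge\theta(\ra)\wedge\Dia^kB\bigr).
\]
By \eqref{eq:h2} and transfer, the formula under $[\pi]$ implies
\[
\Dia^e\bigl(X\wedge(Q\imp\theta(\rb))\wedge\Dia^{k-e}(Z\wedge\Act_n(\rd))\bigr).
\]
The last conjunct implies $Q$, and by \eqref{eq:h4} and transfer it gives $\Act_n(\rc)$. So we have $[\pi]\Dia^e(\theta(\rb)\wedge\Act_n(\rc))$. Now $\Act_n(\rc)$ implies $c_0$, and together with $\rb\equiv\rc^+$ it implies $\Act_{n+1}(\rb)$. This gives the antecedent of \eqref{eq:act}, and hence $\zeta$.

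\medskip\noindent\emph{The countermodel.} Let $\Sigma$ be the set of finite partial functions from cells to $\mathbb N$, ordered by inclusion. We use the poset $\Sigma\times T$. At every node, $\vec p$ holds at $(f,t)$ as it does at $t$ in $T$. The same is then true of every positive formula over $\vec p$.

To each cell $v$ we assign a tuple of upsets, the \emph{content} of $v$. Its flag is $\{(f,t):v\in\operatorname{dom}f\}$. Its $l$-th further component is
\[
\{(f,t):v\in\operatorname{dom}f\text{ and the $l$-th component of }\sigma^{f(v)}\text{ holds at }t\}.
\]
Thus, at and above a point $(f,t)$ with $f(v)=n$, the content of $v$ agrees with $(\top,\sigma^n)$.

For each $\eps$, let $C$ be true on $\mathcal C_\eps$, $X$ on $R^e(\mathcal C_\eps)$, $Y$ on $R^k(\mathcal C_\eps)$, and $Z$ on $R^i(\mathcal C_{1-\eps})$. The records are interpreted as follows.
\begin{itemize}
\item At a cell, $\ra$ is its content.
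\item At a node $x$ that has a pair $(v,u)$ as in Lemma~\ref{lem:frames-two}(c), $\rb$ is the content of $v$ and $\rc$ is the content of $u$.
\item At a node $z\in R^k(\mathcal C_\eps)\cap R^i(u)$ with $u\in\mathcal C_{1-\eps}$, $\rd$ is the content of $u$.
\end{itemize}
In the last clause $u$ is unique: apply (c) to the node at position $e$ on a walk of length $k$ from $\mathcal C_\eps$ to $z$. All other values are empty.

The formula $a_0\imp\alpha(\vec a)$ is true at all nodes, since every $\alpha_n$ holds throughout $T$. Formula \eqref{eq:h1} is true by (a). Formulas \eqref{eq:h2}--\eqref{eq:h4} are true because, by (c), each link compares two copies of the same content. So $\Phi$ is true at all nodes.

To verify \eqref{eq:act} at $r$, let $\zeta$ fail at $(f,t)$. We show that the antecedent fails there too. Choose $v\in\mathcal C_\eps$ outside the domain of $f$. It is a $\pi$-successor of $r$. Let $x\in R^e(v)$, and suppose that $c_0$ holds at $x$ at the point $(f,t)$. Then $x$ has a pair, which by (c) is $(v,u)$ for some $u$, and $u\in\operatorname{dom}f$. Extend $f$ to $f'$ by $f'(v)=f(u)+1$. At $x$ and $(f',t)$, the formula $\rb\equiv\rc^+$ holds and $\zeta$ fails. So $c_0\wedge((\rb\equiv\rc^+)\imp\zeta)$ fails at $(f,t)$ for every $x\in R^e(v)$, as required.

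Finally, let $f$ map a cell of $\mathcal C_0$ to $0$, and let $\zeta$ fail at $t$. At $r$ and $(f,t)$, the formula $\Psi$ holds and $\zeta$ fails.
\end{proof}

We can now assemble the cases.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\gax=\gax_{h,i,j,k}$ be non-exceptional, and let $L=L_0+\gax$. Then $i+k\ge2$, and $h,j$ are not both zero.

Suppose $h,j\ge1$. After an exchange we may assume $i\le k$. By Lemma~\ref{lem:frames-two}(b), the frame of that lemma satisfies \eqref{eq:G}. So Lemmas \ref{lem:two} and \ref{lem:criterion} apply.

Otherwise we may assume $h=0$ and $j\ge1$. Then $i\ne j+k$. If $i\ge1$, we apply Theorem~\ref{thm:one}.

It remains to treat $h=i=0$. Then $k\ge2$, and $j\ge2$ because (E4) is excluded. The two conjuncts of $\gax$ are $A\imp\Box^j\Dia^kA$ and $\Dia^j\Box^kA\imp A$. They give, in turn,
\[
\Dia^j\Box^{k-1}A\imp\Dia^j\Box^k(\Box^{j-1}\Dia^kA)
\qquad\text{and}\qquad
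\Dia^j\Box^k(\Box^{j-1}\Dia^kA)\imp\Box^{j-1}\Dia^kA .
\]
So Lemma~\ref{lem:two} applies to $L$ with the exponents $j,k-1,j-1,k$. In the corresponding frame $R^k$ is universal. Hence this frame satisfies \eqref{eq:G} for $\gax_{0,0,j,k}$, and Lemma~\ref{lem:criterion} applies again.

The last claim follows because $\IK+\gax$ is recursively enumerable.
\end{proof}

\section{Decidability for Constructive Density}\label{sec:dec}

The first half of Theorem~\ref{thm:density} is a case of Theorem~\ref{thm:main}. For the second half we construct finite algebras. An \emph{algebra} for a logic is a Heyting algebra with operations $\Box,\Dia$ that validates its axioms and satisfies $\Box1=1$. For $\CK$ this amounts to requiring that $\Box$ preserves finite meets, that $\Dia$ is monotone, and that $\Dia a\wedge\Box b\le\Dia(a\wedge b)$. We write $\to$ for Heyting implication.

A finite subset of a Heyting algebra may generate an infinite subalgebra, which is what Section~\ref{sec:iter} relies on. The next lemma shows that two weaker closures are finite. Its second part is a variant of Diego's theorem \cite{Die66}.

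\begin{lemma}\label{lem:finite}
Let $H$ be a Heyting algebra, and let $S\subseteq H$ be finite with $1\in S$.
\begin{enumerate}
\item[(i)] For every finite $K\subseteq H$, the closure of $S$ under $\wedge$, $\vee$ and the maps $z\mapsto(c\to z)$ for $c\in K$ is finite.
\item[(ii)] Let $(D,E)$ be the least pair of supersets of $S$ such that $D$ is closed under $\wedge$ and $\vee$, $E$ is closed under $\wedge$, and $(d\to e)\in E$ and $(e\to d)\in D$ for all $d\in D$, $e\in E$. Then $D$ and $E$ are finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $H/c$ for the quotient of $H$ by the filter generated by $c$. The element $c\to z$ depends only on the image of $z$ in $H/c$.

For (i) we use induction on $|K|$. Let $c\in K$. In $H/c$ the map belonging to $c$ is the identity, so the image of the closure is finite by the induction hypothesis. Hence there are only finitely many elements $c\to z$ with $c\in K$ and $z$ in the closure. The closure is the sublattice generated by these elements and $S$, and finitely generated distributive lattices are finite.

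For (ii) we use induction on $|S\setminus\{1\}|$. If this is zero, then $D=E=\{1\}$. In general, every element of $E$ is a finite meet of elements $d\to s$ with $d\in D$ and $s\in S$. It suffices to show that, for each $s\in S\setminus\{1\}$, there are finitely many such elements. Then $E$ is finite, and $D$ is finite by (i).

By the induction hypothesis, $D$ and $E$ have finite images in $H/s$. So the set $Z=\{s\to z:z\in D\cup E\}$ is finite. Put $\nu(z)=(z\to s)\to s$. This is the map $z\mapsto z\vee s$ followed by double negation in the Heyting algebra $[s,1]$. By Glivenko's theorem its image is a Boolean algebra, and $\nu$ sends meets and joins to Boolean meets and joins. Since $x\to(y\vee s)=(x\vee s)\to(y\vee s)$, it also sends $x\to(y\vee s)$ to the Boolean implication from $\nu(x)$ to $\nu(y)$. In every Heyting algebra,
\[
x\to y\ =\ (x\to(y\vee s))\wedge(s\to(x\to y)).
\]
Induction on the generation of $D$ and $E$ now shows that $\nu(D\cup E)$ lies in the Boolean subalgebra generated by the finite set $\nu(S\cup Z)$. As $d\to s=\nu(d)\to s$, the claim follows.
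\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Let $L=\CK+\Xax+\den_n$, where $\Xax$ omits $\kax3$ or $\kax4$, and let $A\notin L$. Let $H$ be the Lindenbaum algebra of $L$. Let $S$ consist of $0$, $1$ and the classes of the subformulas of $A$.

If $\kax4\notin\Xax$, let $D$ be the sublattice generated by $S$, and let $E$ be the closure in Lemma~\ref{lem:finite}(i) with $K=D$. Otherwise $\kax3\notin\Xax$, and we take $(D,E)$ from Lemma~\ref{lem:finite}(ii). In both cases $D$ and $E$ are finite supersets of $S$ with the following properties:
\begin{itemize}
\item $D$ is a sublattice, $E$ is closed under $\wedge$, and $(d\to e)\in E$ for $d\in D$, $e\in E$;
\item if $\kax3\in\Xax$, then $E$ is closed under $\vee$;
\item if $\kax4\in\Xax$, then $(e\to d)\in D$ for $d\in D$, $e\in E$.
\end{itemize}
For $a\in H$, let $a^-$ be the greatest element of $D$ below $a$, and $a^+$ the least element of $E$ above $a$. Let $H'$ be the sublattice generated by $D$, $E$ and the elements $\Box d$ and $\Dia e$ for $d\in D$, $e\in E$. It is finite and distributive, so it has a Heyting implication $\Rightarrow$. We have $(a\Rightarrow b)\le(a\to b)$, with equality whenever $(a\to b)\in H'$. On $H'$ define
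\[
\Box'a=\Box(a^-),\qquad\qquad\Dia'a=\Dia(a^+).
\]
We check that $H'$ is an algebra for $L$.

\begin{itemize}
\item The map $a\mapsto a^-$ preserves finite meets, and hence so does $\Box'$. Clearly $\Dia'$ is monotone. The element $b^-\to(a\wedge b)^+$ belongs to $E$ and lies above $a$. So $a^+\wedge b^-\le(a\wedge b)^+$, and therefore $\Dia'a\wedge\Box'b\le\Dia(a^+\wedge b^-)\le\Dia'(a\wedge b)$.
\item If $\kax3\in\Xax$, then $(a\vee b)^+=a^+\vee b^+$, so $\Dia'$ preserves binary joins.
\item If $\kax5\in\Xax$, then $\Dia'0=\Dia0=0$.
\item If $\kax4\in\Xax$, then $c=(a^+\to b^-)$ belongs to $D$, and $c\wedge a\le b$. Hence $c\le(a\Rightarrow b)^-$, and
\[
(\Dia'a\Rightarrow\Box'b)\ \le\ (\Dia(a^+)\to\Box(b^-))\ \le\ \Box c\ \le\ \Box'(a\Rightarrow b).
\]
\item Since $\Box'z\le\Box z$ and $\Dia z\le\Dia'z$ for all $z\in H'$, density in $H$ gives
\[
(\Box')^na\le\Box^n(a^-)\le\Box(a^-)=\Box'a,\qquad\Dia'a=\Dia(a^+)\le\Dia^n(a^+)\le(\Dia')^na .
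\]
\end{itemize}

For $a\in S$ we have $a^-=a=a^+$. So if each variable of $A$ is sent to its class, every subformula of $A$ has the same value in $H'$ as in $H$. Thus $H'$ refutes $A$. Since $L$ is finitely axiomatized, its finite algebras can be enumerated, and $L$ is decidable.
\end{proof}

The proof shows how the two axioms interact. The axiom $\kax3$ asks that $E$ be closed under disjunction, and $\kax4$ asks that $D$ be closed under implication from $E$. Either demand can be met by finite sets. Together they force $D=E$ to be a Heyting subalgebra.

\section{Conclusions}

The search for a general pattern in \cite{ADS15} was motivated by the similarity of the structural rules in the classical, intuitionistic and constructive settings. Our results show that this similarity does not extend to decidability. Already for density, the classical and the constructive logic are decidable and the intuitionistic one is not. Over $\IK$, a calculus for a non-exceptional Scott--Lemmon axiom may have cut elimination, but it cannot yield a decision procedure.

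We have proved nothing about the exceptional axioms. Some of them, including each of $\mathsf d,\mathsf t,\mathsf b,\mathsf 4$, are known to give decidable logics \cite{Sim94,GKMS26}. We expect that Definition~\ref{def:exc} describes the exact boundary.

\begin{conjecture}
If $\gax$ is exceptional, then $\IK+\gax$ is decidable.
\end{conjecture}

On the constructive side, our argument covers the axioms $\den_n$. It would be interesting to know for which other Scott--Lemmon axioms dropping $\kax3$ or $\kax4$ restores decidability, and to find terminating nested sequent systems, in the style of \cite{ADS15}, for the six decidable density logics of Theorem~\ref{thm:density}.

\end{document}
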